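\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem*{conj*}{Conjecture}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Nonsolvable number fields from Hecke correspondences without fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

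\begin{abstract}
We give a proof, checkable by hand, of the theorem of Demb\'el\'e, Greenberg and Voight that for $p=3$ and $p=5$ some nonsolvable Galois number field is ramified only at $p$. The computation of Hilbert eigenforms is replaced by a congruence between traces. The argument also covers $p=7$.
\end{abstract}

\maketitle

Class field theory describes the abelian extensions of a number field that are unramified outside a given prime. It gives no access to nonsolvable ones, and for small primes even their existence is a delicate matter. In the 1990s Gross raised the following conjecture, which has since been proved.

\begin{conj*}
Every prime $p$ is the only ramified prime of some nonsolvable Galois number field.
\end{conj*}

For $p\geq 11$, classical cusp forms of level $1$ provide such fields; see Serre \cite{Serre}. At the suggestion of Gross, Demb\'el\'e \cite{Dembele} settled $p=2$ with Hilbert modular forms over a real cyclotomic field. Demb\'el\'e, Greenberg and Voight \cite{DGV} extended this approach and obtained the result that we reprove here (Theorems \ref{thm3} and \ref{thm5}).

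\begin{thm*}
Let $p\in\{3,5\}$. Then $\Q$ has a finite Galois extension that is ramified only at $p$ and has nonsolvable Galois group.
\end{thm*}

The proof in \cite{DGV} computes Hecke eigenforms over totally real fields $F$ of degrees $9$ and $5$. For $p=3$ it starts from a fundamental domain with $630$ sides, which took a week of machine time to find. For $p=5$, Roberts \cite{Roberts} later found by a computer search a nonsolvable polynomial of degree $25$ with field discriminant $5^{69}$. The case $p=7$ was settled by Dieulefait \cite{Dieulefait}, using Skoruppa's computations of Siegel modular forms, and again by Schaeffer \cite{Schaeffer}, who computed forms of weight one in positive characteristic.

We keep the base fields of \cite{DGV}, as well as its use of Shimura curves and of Dickson's classification, but we compute no Hecke matrix and no eigenform over $F$. Instead we consider a single number $S(F)$, the trace of $U^4-U^2$ for $p=3$ and of $U^2-U$ for $p=5$, where $U$ is the Hecke operator at the prime above $p$. There is a similar number $S(E)$ for the subfield $E$ of index $p$ in $F$. The proof has three steps.
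\begin{enumerate}
\item A form whose mod $p$ representation is solvable contributes zero modulo a prime above $p$ to $S(F)$.
\item The forms that come from $E$ contribute $S(E)$, and the others fall into free $\Gal(F/\Q)$-orbits. So if all the representations are solvable, then $S(F)\equiv S(E)$ modulo $p[F:\Q]$.
\item The relevant powers of $U$ have no fixed points on the Shimura curve, so the Lefschetz formula gives $S(F)$ at once. The value of $S(E)$ comes from classical modular forms.
\end{enumerate}
The Table shows that the congruence fails.

\begin{table}[h]
\[
\begin{array}{c|c|c|c|c}
p & [F:\Q] & S(F) & S(E) & \text{modulus}\\ \hline
3\rule{0pt}{2.5ex} & 9 & 72 & 0\text{ or }108 & 27\\
5 & 5 & 20 & -10 & 25\\
7 & 7 & 42 & -42 & 49
\end{array}
\]
\begin{center}\textbf{Table}: The traces to be compared\end{center}
\end{table}

The numerical work consists of listing a few binary quadratic forms and evaluating some short sums of sines and cosines, and it is all displayed below. We quote the class numbers of $\Q(\zeta_{25})$ and $\Q(\zeta_{27})$, and standard theorems on modular forms, among them cyclic base change. The use of the Lefschetz formula for Hecke traces goes back to Eichler \cite{Eichler}. Our argument proves existence; it does not identify the Galois groups, as \cite{DGV} and \cite{Roberts} do.

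Section 1 contains the part of the proof that is common to both primes. Sections 2 and 3 complete it for $p=3$ and $p=5$. Section 4 treats $p=7$, over the field of degree $7$ that was beyond the reach of the computations in \cite{DGV}.

\section{A congruence between traces}\label{sec:general}

Let
\[ (p,N,d,m)=(3,27,9,2)\quad\text{or}\quad(5,25,5,1). \]
Put $\zeta=e^{2\pi i/N}$ and $K=\Q(\zeta)$, and let $F\subset K$ be the subfield of degree $d$. Then $F$ is totally real, $N=pd$ and $[K:F]=p-1$. The prime $p$ is totally ramified in $K$, so each subfield $E$ has one prime $\fp_E$ above $p$, with residue field $\F_p$. We put $\fp=\fp_F$, and we write $\Z_E$ for the ring of integers of $E$ and $G_E$ for its absolute Galois group.

The field $K$ has class number $1$ \cite{MM}, \cite[Theorem 11.1]{Washington}. This has two consequences.

\begin{lem}\label{cft}
\textup{(a)} Every subfield $E\subset F$ has strict class number $1$. In particular, its totally positive units are squares.

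\textup{(b)} A character of $G_K$ that is unramified outside $p$ and has finite order prime to $p$ is trivial.
\end{lem}

\begin{proof}
Since $K/E$ is totally ramified at $\fp_E$, it is linearly disjoint from the strict Hilbert class field of $E$. Hence the strict class number of $E$ divides the class number of $K$. A character as in (b) is tame, so its conductor divides $\fp_K$. The units $(1-\zeta^a)/(1-\zeta)\equiv a \pmod{\fp_K}$ represent all of $\F_p^\times$, so the character is unramified, and therefore trivial.
\end{proof}

\subsection*{Newforms and their roots}

By a \emph{newform} over a subfield $E\subset F$ we mean a cuspidal Hilbert newform $f$ of parallel weight $2$ whose level is a power of $\fp_E$. We regard its central character $\chi$ as a character of $G_E$; it is trivial at the real places. Write the Euler factor of $f$ at $\fp_E$ as $\prod_\alpha(1-\alpha p^{-s})^{-1}$ with all $\alpha\neq0$, and call the numbers $\alpha$ the \emph{roots} of $f$. They are algebraic integers, and $\Aut(\C)$ permutes the newforms by acting on their coefficients \cite[\S2]{Shimura}. By the local theory \cite{JL,Casselman}, $f$ has roots in exactly the following cases:
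\begin{itemize}
\item the level is $1$, and there are two roots;
\item the level is $\fp_E$ and $\chi=1$, and there is one root $\alpha=\pm1$;
\item $\chi\ne1$ and the level is the conductor of $\chi$, and there is one root, with $|\alpha|^2=p$.
\end{itemize}

For a character $\chi$ of $\Gal(K/E)$, let $\cC(E,\chi)$ be the finite set of newforms over $E$ that have character $\chi$ and at least one root. Let $\cC(E)$ be the union of these sets, and define
\[ w(f)=\sum_{\alpha\text{ root of }f}(\alpha^{2m}-\alpha^m),\qquad S(E)=\sum_{f\in\cC(E)}w(f). \]
The group $\Gal(E/\Q)$ permutes each set $\cC(E,\chi)$ through its action on ideals. Since it fixes $\fp_E$, forms in the same orbit have the same roots.

Fix a prime $\lambda$ of $\overline{\Q}$ above $p$. To $f\in\cC(F)$ is attached a $\lambda$-adic representation of $G_F$, unramified outside $p$ \cite{Carayol}. Let $\overline\rho_f:G_F\to\GL_2(\overline\F_p)$ be a reduction of it.

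\begin{lem}\label{solvable}
If $\overline\rho_f$ has solvable image, then $w(f)\equiv0\pmod\lambda$.
\end{lem}

\begin{proof}
It suffices to show that a root $\alpha\not\equiv0\pmod\lambda$ satisfies $\alpha^m\equiv1\pmod\lambda$. If there is such a root, then $f$ is ordinary. By Wiles \cite[Theorem 2]{Wiles}, $\overline\rho_f$ is then triangular on a decomposition group at $\fp$, and one diagonal character is unramified and sends Frobenius to $\alpha$ modulo $\lambda$. Let $G=\overline\rho_f(G_K)$, and let $D\subset G$ be the image of a decomposition group at $\fp_K$. Then $D$ stabilizes a line. Since $K/F$ is totally ramified, some $\gamma\in D$ has $\alpha\bmod\lambda$ as an eigenvalue.

By Lemma \ref{cft}(b), $G$ has no nontrivial character of order prime to $p$. If $G$ is reducible, its diagonal characters are therefore trivial, and $\alpha\equiv1$.

Suppose that $G$ is irreducible. By Dickson's classification \cite{Dickson}, the projective image of a finite irreducible solvable subgroup of $\GL_2(\overline\F_p)$ is dihedral, $A_4$ or $S_4$. As $G$ has no quotient of order $2$, it is $A_4$. This group has a quotient of order $3$, so $p=3$ and $m=2$. The corresponding cubic extension of $K$ must ramify at $\fp_K$, because $K$ has class number $1$. The image of $D$ in $A_4$ thus has order divisible by $3$. It is a proper subgroup, since $D$ stabilizes a line, and so it has order $3$. An element of $\PGL_2(\overline\F_3)$ of order dividing $3$ is unipotent, so the two eigenvalues of $\gamma$ are equal. Finally, the determinant is trivial on $G$, and hence $\alpha^2\equiv1$.
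\end{proof}

\begin{lem}\label{descent}
Let $E\subset E'\subset F$ with $[E':E]=p$, and let $\chi'$ be a character of $\Gal(K/E')$. Counted with multiplicity, the roots of the $\Gal(E'/E)$-invariant forms in $\cC(E',\chi')$ are the roots of the forms in the sets $\cC(E,\chi)$, where $\chi$ runs over the characters restricting to $\chi'$. In particular, the invariant forms contribute exactly $S(E)$ to $S(E')$.
\end{lem}

\begin{proof}
We use base change for a cyclic extension of odd prime degree \cite{Langlands,AC}. It takes cuspidal representations of $\GL_2$ over $E$ onto the invariant cuspidal representations over $E'$, and it is compatible with local base change at every place. The fiber over an invariant $f$ consists of the $p$ distinct twists $g\otimes\eta$ of a single $g$ by the characters $\eta$ of $\Gal(E'/E)$. The central character of $f$ is the restriction of that of $g$. The Euler factor of $f$ at $\fp_{E'}$ is the product of the Euler factors of the $g\otimes\eta$ at $\fp_E$.

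The extension $E'/E$ is split at infinity and unramified outside $p$, so $f$ is a newform in our sense if and only if $g$ is. The product formula says that the roots of $f$ are the roots of the forms in its fiber, taken together.
\end{proof}

\begin{prop}\label{criterion}
Let $E$ be the subfield with $[F:E]=p$. If $S(F)-S(E)$ is a rational integer that is not divisible by $N$, then there is a nonsolvable Galois number field ramified only at $p$.
\end{prop}

\begin{proof}
The cyclic $p$-group $\Gal(F/\Q)$ has $\Gal(F/E)$ as its only subgroup of order $p$. It therefore acts freely on the forms in $\cC(F)$ that are not invariant under $\Gal(F/E)$. By Lemma \ref{descent},
\[ \frac{S(F)-S(E)}{d}=\sum_f w(f), \]
where $f$ runs over representatives of the free orbits. If every $\overline\rho_f$ had solvable image, then by Lemma \ref{solvable} this rational number would be an algebraic integer in $\lambda$, and so a multiple of $p$. This contradicts the hypothesis.

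Thus some $\overline\rho_f$ has nonsolvable image. The Galois closure over $\Q$ of the fixed field of $\ker\overline\rho_f$ is a finite nonsolvable extension, and $p$ is the only prime that ramifies in it.
\end{proof}

\subsection*{The trace over $\Q$}

Let $H(n)$ be the Hurwitz class number. In the cases we need, it is the number of reduced positive definite binary quadratic forms of discriminant $-n$, primitive or not.

\begin{lem}\label{overQ}
We have $S(\Q)=p^{2m}-p^m-\tfrac12\varphi(N)H(4p^{2m}-1)$.
\end{lem}

\begin{proof}
The nonzero eigenvalues of $U_p$ on $S_2(\Gamma_1(N))$ are the roots of the forms in $\cC(\Q)$. For $k\geq1$, the Eichler--Selberg formula for $\Gamma_1(N)$ \cite[Theorem 5]{Popa}, with index $p^k$, reads
\[ \Tr U_p^k=p^k-\frac{\varphi(N)}2\Bigl(1+\sum_t H(4p^k-t^2)\Bigr), \]
where $t$ runs over the integers with $t^2<4p^k$ and $t\equiv p^k+1\pmod N$. For $k=m$ there is no such $t$, and for $k=2m$ there is only $t=1$.
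\end{proof}

\subsection*{The trace over $F$}

Give $F$ the positive definite form $\langle x,y\rangle=\Tr_{F/\Q}(xy)/d$. By the conductor--discriminant formula, the different of $F$ is $\fp^{22}=9\fp^4$ for $p=3$ and $\fp^8=5\fp^3$ for $p=5$. It is divisible by $d\fp^{2m}$, so the form takes integer values on $\fp^{-m}$. Put
\[ R=\{y\in\fp^{-m}\smallsetminus\fp^{1-m}:\ \langle y,1\rangle=0,\ \langle y,y\rangle=2\}. \]
Call $y\in F$ \emph{wide} if it has a conjugate greater than $1$, a conjugate less than $-1$, and a conjugate of absolute value greater than $2$. This property is unchanged by negation and by Galois conjugation.

\begin{prop}\label{lefschetz}
If every element of $R$ is wide, then $S(F)=p^{2m}-p^m$.
\end{prop}

\begin{proof}
Since $d$ is odd, there is a quaternion algebra $B$ over $F$ that is split at all finite places and at exactly one real place. Identify the group $\widehat B^\times$ of its finite ideles with $\GL_2(\widehat F)$, and let $V\subset\GL_2(\widehat\Z_F)$ consist of the matrices congruent to $\sm{*}{*}{0}{1}$ modulo $\fp$. Let $B_+^\times$ be the group of elements of totally positive reduced norm, and let $\cH$ be the upper half-plane. The Shimura curve
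\[ X=B_+^\times\backslash(\cH\times\widehat B^\times/V) \]
is a compact Riemann surface. It is connected, by strong approximation and Lemma \ref{cft}(a). Let $\pi$ generate $\fp$, and let $U$ be the correspondence on $X$ given by the double coset $\Delta=V\sm{\pi}{0}{0}{1}V$. Both of its degrees equal $p$.

The Jacquet--Langlands correspondence \cite{JL} identifies the Hecke module $H^0(X,\Omega^1)$ with the space of Hilbert cusp forms of parallel weight $2$, level $\fp$ and arbitrary character. The characters that occur have order dividing $p-1$ by Lemma \ref{cft}(a), so they factor through $\Gal(K/F)$ by Lemma \ref{cft}(b). Conversely, every character of $\Gal(K/F)$ has conductor dividing $\fp$. So the newforms that occur are exactly those in $\cC(F)$, and the eigenvalues of $U$ are their roots. (A form of level $1$ accounts for a plane, on which $U$ has both roots as eigenvalues.) As $\cC(F)$ is stable under complex conjugation, the Hodge decomposition gives
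\begin{equation}\label{hodge}
\Tr\bigl(U^{2m}-U^m\mid H^1(X,\C)\bigr)=2S(F).
\end{equation}

We claim that $U^{2m}$ has no fixed point. A fixed point would give an element $\delta\in B_+^\times$ that fixes a point of $\cH$ and is conjugate in $\widehat B^\times$ to a product of $2m$ elements of $\Delta$. Such a product is integral and congruent to $\sm{0}{*}{0}{1}$ modulo $\fp$. So the reduced trace $t$ of $\delta$ lies in $1+\fp$, and its reduced norm $n$ is a totally positive generator of $\fp^{2m}$. By Lemma \ref{cft}(a), $n=\nu^2$ for a generator $\nu$ of $\fp^m$. Hence
\[ x=t/\nu\in\fp^{-m}\smallsetminus\fp^{1-m}. \]
We have $t^2\le4n$ at the split real place, because $\delta$ has a fixed point in $\cH$. The same holds at the other real places, because $B$ is definite there. Since $x\neq\pm2$, all conjugates of $x$ lie in $(-2,2)$.

Put $a=\langle x,1\rangle\in\Z$ and $y=x-a$. Then $y\neq0$ has trace zero, and
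\[ a^2+\langle y,y\rangle=\langle x,x\rangle<4. \]
The integer $\langle y,y\rangle$ is even: indeed, $d$ is odd and $\Tr(y^2)=-2\sum_{i<j}y_iy_j\in2\Z[1/p]$, where the $y_i$ are the conjugates of $y$. Therefore $y\in R$ and $a\in\{0,\pm1\}$. As $y$ is wide, some conjugate of $y+a$ lies outside $(-2,2)$. This contradiction proves the claim.

It follows that $U^m$ has no fixed point either. For $k=m$ and $k=2m$, the correspondence $U^k$ acts by $p^k$ on $H^0$ and on $H^2$, and its Lefschetz number is zero. Its trace on $H^1$ is therefore $2p^k$, and \eqref{hodge} gives the result.
\end{proof}

\section{A nonsolvable field for $p=3$}

Here $F=\Q(\zeta_{27})^+$, and its subfield of index $3$ is $E=\Q(\zeta_9)^+$. We go up the tower $\Q\subset E\subset F$.

\subsection*{Degree 1}

The reduced forms of discriminant $-323$ are $(1,1,81)$, $(3,\pm1,27)$ and $(9,1,9)$. Lemma \ref{overQ} gives $S(\Q)=72-9\cdot4=36$.

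\subsection*{Degree 3}

Write $\fq=\fp_E$. Let $\Gamma$ be the group of elements of norm $1$, modulo $\pm1$, in a maximal order of the quaternion algebra over $E$ ramified only at two real places. It is the $(2,3,9)$ triangle group \cite{Takeuchi}. So $\Gamma\backslash\cH$ has genus $0$ and orbifold Euler characteristic $-1+\frac12+\frac13+\frac19=-\frac1{18}$.

\begin{lem}\label{cubic}
We have $S(E)=0$ or $S(E)=108$.
\end{lem}

\begin{proof}
By Lemma \ref{descent}, $S(E)-S(\Q)$ is the sum of $w(f)$ over those $f\in\cC(E)$ that are not invariant under $\Gal(E/\Q)$. The character of $f$ is trivial at the real places, so it is one of the three characters $1,\eta,\overline\eta$ of $\Gal(F/E)$. There is no form of level $1$, since $\Gamma\backslash\cH$ has genus $0$. Hence each $f\in\cC(E,1)$ has root $\pm1$, and $w(f)=0$.

We now count the forms in $\cC(E,\eta)$. The discriminants of $E$ and $F$ are $3^4$ and $3^{22}$, so $F/E$ has discriminant $\fq^{10}$ and $\eta$ has conductor $\fq^5$. The subgroup $\Gamma_0(\fq^5)\subset\Gamma$ has index $4\cdot3^4=324$. It has no element of order $2$ or $3$, since neither $x^2+1$ nor $x^2+x+1$ has a root modulo $\fq^5$; for the latter, note that $-3$ has valuation $3$ at $\fq$. So it is torsion-free, and the genus $g$ of $\Gamma_0(\fq^5)\backslash\cH$ satisfies $2g-2=324/18$. Thus $g=10$.

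By Jacquet--Langlands and Lemma \ref{cft}(a), the cusp forms of level $\fq^5$ and character $\eta$ correspond to the holomorphic differentials on this curve with values in a flat unitary line bundle. The bundle is defined by applying the local component of $\eta$ to the lower right matrix entry, and it is nontrivial by strong approximation. By Riemann--Roch, the space has dimension $g-1=9$. It is entirely new, because the level is the conductor of $\eta$. Hence $\#\cC(E,\eta)=9$.

Three characters $\psi$ of $\Gal(K/\Q)$ restrict to $\eta$, and they are even and of conductor $27$. For each of them, the dimension formula \cite{CO} gives $\dim S_2(27,\psi)=36/12-1=2$. By Lemma \ref{descent}, exactly six members of $\cC(E,\eta)$ are invariant. The other three form one orbit, and so they share a root $\alpha$.

The group $\Aut(\C/\Q(\sqrt{-3}))$ acts on $\cC(E,\eta)$ and commutes with $\Gal(E/\Q)$, so it preserves this orbit and fixes $\alpha$. Thus $\alpha$ is an integer of $\Q(\sqrt{-3})$ of norm $3$. It follows that $\alpha^2=-3u$ with $u^3=1$, and so $\alpha^4-\alpha^2=9\overline u+3u$. The forms in $\cC(E,\overline\eta)$ are the complex conjugates of those in $\cC(E,\eta)$. Altogether,
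\[ S(E)=36+3(9\overline u+3u)+3(9u+3\overline u)=36(1+u+\overline u)\in\{0,108\}. \qedhere\]
\end{proof}

\subsection*{Degree 9}

For $a\in\Z/27\Z$, put
\[ s(a)=\frac{\zeta^a-\zeta^{-a}}{\zeta^9-\zeta^{-9}}=\frac2{\sqrt3}\sin\frac{2\pi a}{27}\in F. \]
The nine automorphisms of $F$ are induced by $\zeta\mapsto\zeta^g$ with $g\equiv1\pmod3$, and they send $s(a)$ to $s(ga)$. We shall use the following values.
\[ {\small\setlength{\arraycolsep}{3pt}
\begin{array}{c|ccccccccc|ccc}
a&1&4&7&10&13&16&19&22&25&3&12&21\\ \hline
s(a)\rule{0pt}{2.5ex}&.266&.926&1.153&.840&.134&-.635&-1.106&-1.060&-.518&.742&.395&-1.137
\end{array}} \]

\begin{lem}\label{wide3}
Every $y\in R$ is wide.
\end{lem}

\begin{proof}
The element $s(1)$ generates $\fp^{-4}$. For $a\ge1$, the quotient $s(a)/s(1)$ is a monic integral polynomial of degree $a-1$ in $\zeta+\zeta^{-1}$, and $\Z_F=\Z[\zeta+\zeta^{-1}]$. So the $s(a)$ span $\fp^{-4}$ over $\Z$. Their inner products are
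\[ \langle s(a),s(b)\rangle=\tfrac23\bigl(r(a-b)-r(a+b)\bigr), \]
where $r(n)=\Tr_{K/\Q}(\zeta^n)/18$ equals $1$ if $n\equiv0$, equals $-\frac12$ if $n\equiv\pm9\pmod{27}$, and equals $0$ otherwise. Since $s(-a)=-s(a)$ and $s(9)=1$, we obtain an orthogonal decomposition
\[ \fp^{-4}=\Z\perp L_1\perp L_4\perp L_7\perp L_3, \]
where $L_j$ is the hexagonal plane lattice spanned by the three $s(a)$ with $a\equiv j\pmod9$. The nonzero vectors of squared length at most $2$ in $L_j$ are the six vectors $\pm s(a)$, of squared length $\frac23$, and the six vectors
\begin{equation}\label{difference}
\pm\bigl(s(a+9)-s(a-9)\bigr)=\pm(\zeta^a+\zeta^{-a}),
\end{equation}
of squared length $2$. The latter lie in $\Z_F$, and $y$ does not. Hence $y=\sum_je_js(a_j)$, where $a_j\equiv j\pmod9$ and exactly three of $e_1,e_4,e_7,e_3\in\{0,\pm1\}$ are nonzero.

Let $\varpi=2-\zeta-\zeta^{-1}$, a generator of $\fp$. For $a\geq1$ we have the Chebyshev expansion
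\[ \frac{s(a)}{s(1)}=a-\binom{a+1}3\varpi+\binom{a+2}5\varpi^2-\cdots. \]
By \eqref{difference}, its class modulo $\fp^3$ depends only on $a$ modulo $9$. For $a=1,4,7,3$ this class is $1$, $1-\varpi$, $1+\varpi$ and $-\varpi+\varpi^2$, respectively. Therefore
\[ y/s(1)\equiv(e_1+e_4+e_7)+(e_7-e_4-e_3)\varpi+e_3\varpi^2\pmod{\fp^3}. \]
The left side has valuation exactly $2$, so the first two coefficients are divisible by $3$ and $e_3\ne0$. Replacing $y$ by $-y$ if necessary, we may take $e_3=1$. Then $(e_1,e_4,e_7)$ is one of $(1,-1,0)$, $(0,1,-1)$ and $(-1,0,1)$. After a Galois conjugation, we have
\[ y=s(1)-s(b)+s(c),\qquad b\in\{4,13,22\},\quad c\in\{3,12,21\}. \]
For each of these nine elements, the following table gives two conjugates $y_g=s(g)-s(gb)+s(gc)$, to within $0.01$. They show that $y$ is wide.
\[
\begin{array}{cc||cc|cc}
b&c&g&y_g&g&y_g\\ \hline
4\rule{0pt}{2.5ex}&3&4&1.96&16&-2.61\\
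4&12&7&1.63&22&-3.35\\
4&21&4&2.30&1&-1.80\\
13&3&10&2.64&25&-1.92\\
13&12&10&2.30&13&-2.16\\
13&21&4&2.19&19&-3.17\\
22&3&1&2.07&25&-2.50\\
22&12&7&3.00&22&-1.68\\
22&21&7&2.65&19&-2.38
\end{array}
\]
\end{proof}

\begin{thm}\label{thm3}
There is a nonsolvable Galois number field in which $3$ is the only ramified prime.
\end{thm}

\begin{proof}
Lemma \ref{wide3} and Proposition \ref{lefschetz} give $S(F)=72$, which is not divisible by $27$. By Lemma \ref{cubic}, $S(E)$ is divisible by $27$. Now apply Proposition \ref{criterion}.
\end{proof}

\section{A nonsolvable field for $p=5$}

Here $F$ has degree $5$, and its subfield of index $5$ is $\Q$.

\subsection*{Degree 1}

The reduced forms of discriminant $-99$ are $(1,1,25)$, $(3,3,9)$ and $(5,1,5)$. Lemma \ref{overQ} gives $S(\Q)=20-10\cdot3=-10$.

\subsection*{Degree 5}

The next lemma holds for any prime $p\geq5$, with $\zeta=e^{2\pi i/p^2}$ and $F\subset\Q(\zeta)$ of degree $p$. The different of $F$ is then $\fp^{2p-2}$. For $j\in\Z/p\Z$, consider the Gaussian period
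\[ \theta_j=\sum_{h}\zeta^{h(1+pj)}\in\Z_F, \]
where $h$ runs over the solutions of $h^{p-1}=1$ in $\Z/p^2\Z$. The generator $\sigma:\zeta\mapsto\zeta^{1+p}$ of $\Gal(F/\Q)$ sends $\theta_j$ to $\theta_{j+1}$. When $\theta_i\theta_j$ is expanded, only the terms indexed by pairs $(h,-h)$ have nonzero trace. This gives $\langle\theta_i,\theta_i\rangle=p-1$ and $\langle\theta_i,\theta_j\rangle=-1$ for $i\neq j$. So the $\theta_j$ have sum zero, and they span the space of elements of trace zero over $\Q$.

\begin{lem}\label{periods}
Let $y\in\fp^{-1}\smallsetminus\Z_F$ have trace zero, and put $c_j=\langle y,\theta_j\rangle\in\Z$. Then
\[ y=\frac1p\sum_jc_j\theta_j,\qquad\langle y,y\rangle=\frac1p\sum_jc_j^2, \]
and $c_j\equiv uj+v\pmod p$ for some integers $u,v$ with $p\nmid u$.
\end{lem}

\begin{proof}
We have $\sum_j c_j=0$, so the two sides of the first formula have the same inner product with each $\theta_i$. This proves the first formula, and the second follows.

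Since $\sigma$ lies in the wild inertia group, $\sigma-1$ maps $\Z_F$ into $\fp^2$ and $\fp^2$ into $\fp^3$. So $y\cdot(\sigma-1)^2\theta_j$ lies in $\fp^2=p^2\fp^{2-2p}$, and its trace is divisible by $p^2$. This says that $c_{j+2}-2c_{j+1}+c_j\equiv0\pmod p$, whence $c_j\equiv uj+v$. If $p$ divided $u$, then $y=\sum_j\frac{c_j-v}p\theta_j$ would lie in $\Z_F$.
\end{proof}

\begin{thm}\label{thm5}
There is a nonsolvable Galois number field in which $5$ is the only ramified prime.
\end{thm}

\begin{proof}
Let $y\in R$. By Lemma \ref{periods}, the $c_j$ represent all residues modulo $5$ and their squares sum to $10$. So they are $0,\pm1,\pm2$ in some order. Up to sign and Galois conjugation we may take $v=0$ and $u\in\{1,2\}$, which leaves two cases. From
\[ (\theta_0,\dots,\theta_4)\approx(1.562,\,-0.726,\,-0.107,\,-3.259,\,2.530) \]
we find the conjugates of $y$, to within $0.01$:
\[
\begin{array}{c||rrrrr}
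(c_0,\dots,c_4)&y&\sigma y&\sigma^2y&\sigma^3y&\sigma^4y\\ \hline
(0,1,2,-2,-1)\rule{0pt}{2.5ex}&0.61&-2.65&-0.12&1.44&0.72\\
(0,2,-1,1,-2)&-1.93&0.49&-1.21&0.60&2.05
\end{array}
\]
In both cases $y$ is wide, so $S(F)=20$ by Proposition \ref{lefschetz}. Then $S(F)-S(\Q)=30$ is not divisible by $25$, and Proposition \ref{criterion} applies.
\end{proof}

\section{A nonsolvable field for $p=7$}

We close by recovering the existence statement of \cite{Dieulefait}. Take $(p,N,d,m)=(7,49,7,1)$. Over this field $F$, the Shimura curve of level $1$ already has genus $22864$ \cite[\S4]{DGV}, but the genus plays no role in our argument.

\begin{thm}
There is a nonsolvable Galois number field in which $7$ is the only ramified prime.
\end{thm}

\begin{proof}
The field $K=\Q(\zeta_{49})$ has class number $43$, and its maximal real subfield has class number $1$ \cite{vdL}, \cite[Tables]{Washington}. We first adapt Section \ref{sec:general} to this.

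By total ramification, $F$ has class number $1$, so its strict class number is a power of $2$. It also divides $43$, so Lemma \ref{cft}(a) holds. The proof of Lemma \ref{cft}(b) shows that the characters considered there are unramified. They therefore have order dividing $43$, and they are trivial on the decomposition group of the principal prime $\fp_K=(1-\zeta)$. In Lemma \ref{solvable}, the first fact excludes quotients of order $2$ and $3$, so $G$ is reducible, and the second then gives $\alpha\equiv1$. Proposition \ref{lefschetz} applies Lemma \ref{cft}(b) only to characters of order dividing $6$, and the different $\fp^{12}=7\fp^5$ is divisible by $d\fp^{2m}$. Thus Propositions \ref{criterion} and \ref{lefschetz} remain valid, as does Lemma \ref{overQ}.

By Lemma \ref{periods}, an element $y\in\fp^{-1}\smallsetminus\Z_F$ of trace zero has $\langle y,y\rangle\ge2(1+4+9)/7=4$. So $R$ is empty and $S(F)=42$. The reduced forms of discriminant $-195$ are $(1,1,49)$, $(3,3,17)$, $(5,5,11)$ and $(7,1,7)$, so $S(\Q)=42-21\cdot4=-42$. The difference $84$ is not divisible by $49$.
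\end{proof}

\end{document}
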